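\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\dm}{{\rm diam}}
\newcommand{\ds}{{\rm dist}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Minimum algebraic connectivity of graphs with given degree and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdi and Ghorbani (2024) found the asymptotically smallest algebraic connectivity of $d$-regular graphs, and of graphs with minimum degree $d$, whose diameter is within a constant of the maximum. The recent proofs of the Aldous--Fill conjecture show that this value is the minimum over all diameters, and that it is approached only when the diameter is asymptotically maximum. We determine the minimum when the diameter is at most a prescribed $D$. For fixed $d\ge3$ and order $n\to\infty$, one asymptotic formula covers every $D\ge3$ for minimum degree $d$, and every $D$ with $D-2\log_{d-1}n\to\infty$ for $d$-regular graphs. The formula involves the optimal linear bounds on effective resistance in terms of order and distance. We find all these bounds for every minimum degree $d\ge3$ and for regular graphs of every odd degree, which makes the formula explicit. For even regular degree we show that no finite list of such bounds is complete. We deduce the maximum relaxation time of regular graphs of diameter $(\alpha+o(1))n$ for every $\alpha\in(0,3/4]$ and, in the explicit cases, the sharp constant in Zhu's diameter stability theorem.
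\vspace{4mm}

\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C35, 05C12, 05C81
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple and, except for complements, connected. The {\em algebraic connectivity} $\mu(G)$ is the second smallest eigenvalue of the Laplacian matrix $L(G)$. For a $d$-regular graph, $\tau=d/\mu(G)$ is the {\em relaxation time} of the random walk. Aldous and Fill \cite{AF} conjectured that the largest relaxation time of a regular graph of order $n$ is $(1+o(1))\frac{3n^2}{2\pi^2}$. The graphs attaining this value have asymptotically maximum diameter. We ask how small $\mu$ can be, and how large $\tau$ can be, at the other diameters.

Fix $d\ge3$. Let $\D_d$ be the class of graphs with minimum degree $d$, let $\R_d$ be the class of $d$-regular graphs, and let $\C$ be either of them. The order $n$ tends to infinity, through even values if $\C=\R_d$ and $d$ is odd. Implicit constants may depend on $d$.

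\subsection{Graphs with nearly maximum diameter}
The largest diameter in $\C$ is $\frac{3n}{d+1}+O(1)$; see \cite{CS,AG}. Put $c(\C)=2(d-2)$ if $\C=\R_d$ with $d$ even, and $c(\C)=d-1$ otherwise. Abdi and Ghorbani \cite[Theorem~1.8]{AG} proved that the least $\mu$ among members of $\C$ with diameter $\frac{3n}{d+1}+O(1)$ is $(1+o(1))c(\C)\pi^2/n^2$. This gave the Aldous--Fill conjecture for such graphs. In 2026 Zhu, and independently Abdi and Ghorbani, proved the full conjecture, together with the following result.

\begin{theorem}[\cite{Zhu,AG1,AG2}]\label{thm:known}
The minimum of $\mu$ over the graphs of order $n$ in $\C$ is $(1+o(1))c(\C)\pi^2/n^2$.
\end{theorem}

These papers also describe the minimizers, and show that asymptotically minimum $\mu$ forces asymptotically maximum diameter. Zhu \cite[Corollary~1.3]{Zhu} has a quantitative form: if $0\le\e\le1$ and $n^2\mu(G)\le c(\C)\pi^2+\e$, then
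\begin{equation}\label{eq:zhu}
\dm(G)\ge\frac{3n}{d+1}-O\big((\e+1/n)^{1/3}n\big).
\end{equation}
For smaller diameter $D$ there is the bound $\mu\ge4/(nD)$ of McKay and Mohar \cite{Mohar}, which ignores degrees. These results do not give the minimum for $D\sim\alpha n$ with $0<\alpha<\frac3{d+1}$.

\subsection{Graphs with given diameter}
Let $\mu(n,D)$ be the least algebraic connectivity of a graph in $\C$ with order $n$ and diameter at most $D$. Write $R(u,v)$ for effective resistance. Let $\K$ be the set of limit points of
$$\Big(\frac{\ds(u,v)}{|G|},\frac{R(u,v)}{|G|}\Big),\qquad G\in\C,\quad u,v\in V(G),\quad |G|\to\infty,$$
where $|G|$ is the order of $G$. For $t\ge0$ and $\alpha>0$ define
\begin{gather}
\Phi(t)=\max_{(y,\rho)\in\K}(\rho-ty),\notag\\
\Lambda(\alpha)=\max_{0\le\kappa\le1}\left(\frac{4}{\Phi(\kappa)+\kappa\alpha}\int_0^1\sqrt{\Phi(\kappa)-z^2\Phi(\kappa/z^2)}\,dz\right)^2.\label{eq:Lambda}
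\end{gather}
Our main results are the next two theorems.

\begin{theorem}\label{thm:main}
Let $D=D(n)$ be an integer with $3\le D\le n$. If $\C=\D_d$, put $D^*=D-2$. If $\C=\R_d$, put $D^*=D-2\log_{d-1}n$ and assume that $D^*\to\infty$. Then
$$\mu(n,D)=(1+o(1))\frac{\Lambda(D^*/n)}{n^2}.$$
When $D=o(n)$, this equals $(4+o(1))/(nD^*)$.
\end{theorem}

\begin{theorem}\label{thm:Phi}
\begin{itemize}
\item[\rm(i)] For $\C=\D_d$,
$$\Phi(t)=\max\left\{0,\ \frac{1-t}{d+1},\ \frac{1+\frac2{d+1}-2t}{d+1},\ \frac{1+\sigma_d-2t}{d+2},\ \frac1{d-1}-\frac{3t}{d+1}\right\},$$
where $\sigma_3=\frac23$ and $\sigma_d=\frac{2(d+1)}{(d-1)(d+2)}$ for $d\ge4$.
\item[\rm(ii)] For $\C=\R_d$ with $d$ odd,
$$\Phi(t)=\max\left\{0,\ \frac{1-t}{d+3},\ \frac{1+\omega_d-2t}{d+3},\ \frac1{d-1}-\frac{3t}{d+1}\right\},$$
where $\omega_3=\frac34$, $\omega_7=\frac{385}{1268}$, and $\omega_d=\frac{2d}{d^2-3}$ otherwise.
\end{itemize}
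\end{theorem}

In these cases the integral in \eqref{eq:Lambda} is elementary. Each nonzero term of $\Phi$ comes from one small graph, repeated and joined by bridges. The last term comes from $K_{d+1}$ minus an edge, which is the block of the minimizers in Theorem~\ref{thm:known}. For smaller diameters, our asymptotically extremal graphs change their repeating part as one moves from the middle to the ends, and they finish with two parts of linear order and negligible diameter.

The first consequence gives the sharp constant in \eqref{eq:zhu}, as $n\to\infty$ and then $\e\to0$.

\begin{corollary}\label{cor:stab}
Let $\C=\D_d$, or $\C=\R_d$ with $d$ odd. Then $\Lambda$ is strictly decreasing on $(0,\frac3{d+1}]$ and equals $(d-1)\pi^2$ on $[\frac3{d+1},\infty)$. Let $\Phi'$ have jumps $s_i$ at the points $t_i$, and put $S=\sum_is_i/\sqrt{t_i}$. As $\e\to0^+$,
$$\Lambda\Big(\frac3{d+1}-\e\Big)=(d-1)\pi^2+(1+o(1))\frac{(d-1)^2\pi^4}{6S^2}\,\e^3.$$
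\end{corollary}

For cubic graphs, $S=\frac16+\frac1{3\sqrt3}+\frac{5\sqrt2}{12}$. The second consequence solves the Aldous--Fill problem at every linear diameter, with all degrees allowed. Here $\Lambda_d$ is the function $\Lambda$ of the class $\R_d$.

\begin{corollary}\label{cor:tau}
Let $0<\alpha\le\frac34$. Over all sequences of regular graphs with order $n\to\infty$ and diameter $(\alpha+o(1))n$, the largest value of $\limsup\tau/n^2$ is
$$\max\big\{d/\Lambda_d(\alpha):\ d\text{ odd},\ 3\le d\le3/\alpha-1\big\}.$$
\end{corollary}

At $\alpha=\frac34$ this is the Aldous--Fill constant $\frac3{2\pi^2}$.

Theorem~\ref{thm:main} includes even regular degrees, but there we have no closed form for $\Phi$. We show that it can be computed to any accuracy and that it is not a maximum of finitely many linear functions. Regular graphs of diameter at most $2\log_{d-1}n+O(1)$ are not treated.

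As in \cite{Zhu,AG1,AG2}, we order the vertices by the entries of a vector and count the edges in the resulting cuts. Resistance estimates also occur in \cite{Zhu,AG1}. The new step is to account separately for a shortest path. The continuous problem behind \eqref{eq:Lambda} is a relative of Krein's problem on extremal strings \cite{Krein}. Theorem~\ref{thm:known} is used only to exclude even degrees in Corollary~\ref{cor:tau}.

Section~\ref{sec:tools} describes how to cut and join members of $\C$. Section~\ref{sec:mu} proves Theorem~\ref{thm:main}, and Section~\ref{sec:links} proves Theorem~\ref{thm:Phi}. Section~\ref{sec:last} contains the corollaries and the discussion of even degrees.

\section{Cutting and joining graphs}\label{sec:tools}
The {\em energy} of a vector $f$ on $V(G)$ is $\E(f)=\sum_{ij\in E(G)}(f_i-f_j)^2$. If $f$ is nonconstant with mean $\bar f$, then $\mu(G)\le\E(f)/\sum_i(f_i-\bar f)^2$. The Dirichlet principle (see \cite{DS}) states that
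\begin{equation}\label{eq:dir}
(f_v-f_u)^2\le R(u,v)\,\E(f).
\end{equation}
Equality holds for the {\em unit potential}, the solution of $L(G)f={\bf e}_v-{\bf e}_u$ with $f_u=0$. Its entries lie in $[0,f_v]$, and $f_v=\E(f)=R(u,v)$.

Since $R\le\ds$, the set $\K$ is a compact subset of $\{0\le\rho\le y\le1\}$. It contains $(0,0)$. So $\Phi$ is continuous, convex and nonincreasing, and it vanishes for $t\ge1$.

Suppose that the vertices are labelled so that $f_1\le\cdots\le f_n$. We call $\xi_k=f_{k+1}-f_k$ the $k$th {\em gap}. An edge $ij$ {\em crosses} it if $i\le k<j$, and $c_k$ denotes the number of such edges. The difference along an edge is the sum of the gaps it crosses. Dividing these gaps into groups and squaring each group's sum separately cannot increase the square of the difference. We call this {\em splitting the energy}.

\begin{lemma}\label{lem:chain}
Let $H_1,\ldots,H_k\in\C$, with marked vertices $u_i,v_i\in V(H_i)$, possibly equal. There is a graph in $\C$, their {\em chain}, consisting of their vertices and $(k-1)(d+1)$ new ones, with the following properties.
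\begin{itemize}
\item[\rm(i)] Vectors $f^i$ on $H_i$ with $f^i(v_i)=f^{i+1}(u_{i+1})$ extend, by these common values, to a vector of energy $\sum_i\E(f^i)$.
\item[\rm(ii)] Some walk of length at most $\sum_i(\ds_{H_i}(u_i,v_i)+10)$ visits all marked vertices. Distances within each $H_i$ grow by at most $6$, and each new vertex is within distance $3$ of a marked one.
\end{itemize}
\end{lemma}
\begin{proof}
For each $i<k$ delete an edge at $v_i$ and an edge at $u_{i+1}$, choosing all these edges distinct. Add a copy of $K_{d+1}$ minus two disjoint edges, and match its four vertices of degree $d-1$ to the four ends of the deleted edges. Old degrees are preserved and new vertices have degree $d$. A deleted edge is replaced by one edge with the same difference and one with difference zero, which gives (i). The added graph has diameter $2$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:handle}
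For every $\e>0$ there are $H\in\R_d$ and vertices $u,v$ with $R(u,v)\ge(1-\e)(\ds(u,v)+10)$. Consequently $\Phi(t)>0$ for $t<1$.
\end{lemma}
\begin{proof}
Take a $d$-regular graph with a shortest $u$--$v$ path $P$ of length $\ell>10/\e$. In each edge outside $P$ insert a string of $N$ copies of $K_{d+1}$ minus an edge. The graph remains $d$-regular and $\ds(u,v)=\ell$. Put the values $0,\ldots,\ell$ on $P$ and $0$ on the other old vertices. Interpolate linearly along each string, keeping each copy constant. The energy tends to $\ell$ as $N\to\infty$, so $R(u,v)\to\ell$ by \eqref{eq:dir}.

In a chain of $k$ copies of $H$, the extreme marked vertices satisfy $R-t\,\ds\ge k(1-\e-t)(\ell+10)$. The order is linear in $k$, so the last assertion follows.
\end{proof}

For $0\le t\le1$, let $M(m,t)$ be the maximum of $R(u,v)-t\,\ds(u,v)$ over the graphs in $\C$ of order at most $m$. The definition of $\K$ gives $M(m,t)\le m\Phi(t)+o(m)$, uniformly in $t$. The next lemma transfers this bound to a part of a graph.

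\begin{lemma}\label{lem:slice}
Let $f_1\le\cdots\le f_n$ be a vector on $G\in\C$, and let $P$ be a path from $1$ to $n$. Let $m=q-p\ge1$, let $\ell$ be the number of vertices of $P$ in $(p,q]$, and let $\tilde f$ be $f$ truncated to $[f_p,f_q]$. There is a constant $C=C(d)$ such that
$$(f_q-f_p)^2\le\big(M(m+C\sqrt m,t)+t\ell+2\sqrt m\big)\E(\tilde f)\qquad(0\le t\le1).$$
Hence, as $m\to\infty$, uniformly in all other data and in $t\ge0$,
\begin{equation}\label{eq:slice}
(f_q-f_p)^2\le\big(m\Phi(t)+t\ell+o(m)\big)\E(\tilde f).
\end{equation}
\end{lemma}
\begin{proof}
Let $p'$ and $q'$ be the first and last $k\in[p,q)$ with $c_k\le\sqrt m$. We replace each of the sets $\{1,\ldots,p'\}$ and $\{q'+1,\ldots,n\}$ by a connected {\em cap} of order $O(\sqrt m)$. The $c\le\sqrt m$ edges leaving the set are given distinct ends in its cap.

For $\D_d$, a cap is a $d$-regular graph with more than $c$ vertices. For $\R_d$, take a Hamiltonian $d$-regular circulant graph with at least $4c$ vertices, and delete $\lceil c/2\rceil$ disjoint edges outside a Hamilton cycle. If $c$ is odd, then $d$ is odd and one vertex of degree $d-1$ is left unused. Join it to the vertex of degree $d-1$ in an {\em end graph}, that is, the complement of the disjoint union of $P_3$ and $(d-1)/2$ edges.

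The resulting graph lies in $\C$ and has order at most $m+C\sqrt m$. A subpath of $P$ of length at most $\ell+1$ joins its two caps. The ends of this subpath therefore have resistance at most $M(m+C\sqrt m,t)+t(\ell+1)$. Give the caps the values $f_{p'}$ and $f_{q'+1}$, keep $f$ elsewhere, and call the energy $\E'$. Splitting the energy gives $\E(\tilde f)\ge\E'+\sum c_k\xi_k^2$, summed over $k\in[p,q)\setminus[p',q']$. For these $k$ we have $\sum1/c_k\le\sqrt m$. Now \eqref{eq:dir} and the Cauchy--Schwarz inequality prove the first bound. If $p'$ does not exist, only the sum over $k$ is needed. For $t>1$, \eqref{eq:slice} follows from the case $t=1$.
\end{proof}

\section{The algebraic connectivity}\label{sec:mu}
\subsection{Linear diameter}
For $0\le\kappa\le1$ and $0\le z\le1$ put
$$\Psi(z)=\max_{(y,\rho)\in\K}(\rho z^2-\kappa y),\qquad I(\kappa)=\int_0^1\sqrt{\Psi(1)-\Psi(z)}\,dz.$$
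The function $\Psi$ is convex and nondecreasing, with $\Psi(0)=0$ and $\Psi(z)=z^2\Phi(\kappa/z^2)$ for $z>0$. Thus $I(\kappa)$ is the integral in \eqref{eq:Lambda}. For $\alpha<\alpha'$ we have $\Lambda(\alpha')\le\Lambda(\alpha)\le(\alpha'/\alpha)^2\Lambda(\alpha')$, so $\Lambda$ is continuous.

We begin with the constructions.

\begin{lemma}\label{lem:string}
Let $x\mapsto(y(x),\rho(x))\in\K$ be Riemann integrable on $[0,1]$. Let $g\not\equiv0$ have a Lipschitz derivative, with $g(0)=g(1)=0$ and $-g''=\lambda\rho g$ almost everywhere. If $\alpha>\int_0^1y$, then $\limsup n^2\mu(n,\alpha n)\le\lambda$.
\end{lemma}
\begin{proof}
Fix $N$ and $\eta>0$. For $i=1,\ldots,N$ choose $H_i\in\C$ with $|H_i|>1/\eta$ and two marked vertices for which $(\ds,R)/|H_i|$ is within $\eta$ of $(y(i/N),\rho(i/N))$. Form a chain of $\lfloor n/(N(|H_i|+d+1))\rfloor-1$ copies of $H_i$, for $i=1,\ldots,N$ in turn. End it with a member of $\C$ of bounded order that makes the total order $n$.

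On each copy of $H_i$ take its unit potential multiplied by $\lambda g(i/N)/n$, and on the last graph take a constant. Shift these vectors so that they agree as in Lemma~\ref{lem:chain}, starting from $-g'(0)$. Call the resulting vector $f$.

Let $n\to\infty$, then $\eta\to0$, then $N\to\infty$. The diameter is at most $(\int y+o(1))n$. At relative position $x$ in the chain, $f$ tends uniformly to $-g'(0)+\lambda\int_0^x\rho g=-g'(x)$. So its mean tends to $0$ and its mean square tends to $\int g'^2$. Finally $n\E(f)\to\lambda^2\int\rho g^2=\lambda\int g'^2$.
\end{proof}

\begin{theorem}\label{thm:upper}
For $\alpha>0$ we have $\limsup n^2\mu(n,\alpha n)\le\Lambda(\alpha)$.
\end{theorem}
\begin{proof}
By continuity of $\Lambda$, it suffices to find, for each $\alpha>0$, data as in Lemma~\ref{lem:string} with $\int y\le\alpha$ and $\lambda\le\Lambda(\alpha)$.

For $t>0$ choose $(y_t,\rho_t)\in\K$ attaining $\Phi(t)$. Both coordinates are nonincreasing in $t$ and vanish for $t>1$. As $t\to0$ they tend to a point $(y_0,\rho_0)\in\K$ with $\rho_0=\Phi(0)$. If $\alpha\ge y_0$, use this point for every $x$ and take $g=\sin\pi x$. Then $\lambda=\pi^2/\Phi(0)$, which is the term $\kappa=0$ of \eqref{eq:Lambda}.

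Suppose that $\alpha<y_0$. For $0<\kappa<1$ put
$$p(z)=(\Psi(1)-\Psi(z))^{-1/2},\qquad T=\int_0^1p(z)\,dz,\qquad A(\kappa)=\frac1T\int_0^1y_{\kappa/z^2}\,p(z)\,dz.$$
Convexity gives $p(z)\le(\Phi(\kappa)(1-z))^{-1/2}$, and $\Phi(\kappa)>0$ by Lemma~\ref{lem:handle}. By dominated convergence, $A$ is continuous and tends to $y_0$ as $\kappa\to0$. For $z<\sqrt\kappa$ both $\Psi(z)$ and $y_{\kappa/z^2}$ vanish. For $z\ge\sqrt\kappa$, convexity gives $\Psi(1)-\Psi(z)\ge\Phi(\kappa)(1-z)/(1-\sqrt\kappa)$. Hence $A(\kappa)\le2(1-\sqrt\kappa)/\sqrt\kappa$, which tends to $0$ as $\kappa\to1$. We may therefore choose $\kappa$ with $A(\kappa)=\alpha$.

Define $g$ on $[0,\frac12]$ by $\int_0^{g(x)}p=2Tx$, and put $g(1-x)=g(x)$. Let $(y(x),\rho(x))=(y_t,\rho_t)$ with $t=\kappa/g(x)^2$, using $(0,0)$ at the endpoints. Then $\int y=\alpha$ and
\begin{equation}\label{eq:first}
g'^2=4T^2(\Psi(1)-\Psi(g))=4T^2(\Phi(\kappa)-\rho g^2+\kappa y).
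\end{equation}
Since $\Psi'(z)=2z\rho_{\kappa/z^2}$ almost everywhere and $g'(\frac12)=0$, the derivative $g'$ is Lipschitz and $-g''=4T^2\rho g$. It follows that $4T^2\int\rho g^2=\int g'^2=4TI(\kappa)$. Integrating \eqref{eq:first} now gives $2T=4I(\kappa)/(\Phi(\kappa)+\kappa\alpha)$. So $\lambda=4T^2\le\Lambda(\alpha)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For $\alpha>0$ we have $\liminf n^2\mu(n,\alpha n)\ge\Lambda(\alpha)$.
\end{theorem}
\begin{proof}
Let $G\in\C$ have order $n$ and diameter at most $\alpha n$. Let $f_1\le\cdots\le f_n$ be an eigenvector for $\mu=\mu(G)$, and let $P$ be a shortest path from $1$ to $n$. Put $g_k=-\sum_{i\le k}f_i$. This sequence is concave, vanishes at $0$ and $n$, and is positive in between. Scale $f$ so that $\max g_k=1$. Summation by parts, and summing the eigenvalue equation over the first $k$ vertices, give
$$\sum_{k=1}^n(g_k-g_{k-1})^2=\sum_{k=1}^{n-1}g_k\xi_k,\qquad\sum_{ij\in E(G),\ i\le k<j}(f_j-f_i)=\mu g_k.$$

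Fix $\kappa\in[0,1]$ and $\e>0$. Choose $m_1$ so that the error in \eqref{eq:slice} is at most $\e m$ for $m\ge m_1$. Partition $[1,n)$ into intervals $[p,q)$ with lengths $m\in[m_1,2m_1]$. For one such interval, let $X=\sum_{p\le k<q}g_k\xi_k$ and $\gamma=\max_{p\le k<q}g_k$. Then $X\le\gamma(f_q-f_p)$, and
$$\E(\tilde f)\le\sum_{ij\in E(G)}(\tilde f_j-\tilde f_i)(f_j-f_i)=\mu X.$$
Applying \eqref{eq:slice} with $t=\kappa/\gamma^2$, we get $X\le\mu(m\Psi(\gamma)+\kappa\ell+\e m)$.

Put $g_k^-=\min\{g_{k-1},g_k\}$. The sequence $\Psi(g_k)$ has total variation at most $2$, and the numbers $\ell$ have sum at most $\alpha n$. Summing over the intervals therefore gives
\begin{equation}\label{eq:sum}
\sum_{k=1}^n(g_k-g_{k-1})^2\le\mu\Big(\sum_{k=1}^n\Psi(g_k^-)+\kappa\alpha n+\e n+O(m_1)\Big).
\end{equation}
On the other hand, the arithmetic--geometric mean inequality and the monotonicity of $\Psi$ give
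$$(g_k-g_{k-1})^2+\mu(\Psi(1)-\Psi(g_k^-))\ge2\sqrt\mu\,\Big|\int_{g_{k-1}}^{g_k}\sqrt{\Psi(1)-\Psi(z)}\,dz\Big|.$$
As $g$ rises from $0$ to $1$ and returns to $0$, the right sides sum to $4\sqrt\mu\,I(\kappa)$. Together with \eqref{eq:sum}, this yields
$$4I(\kappa)\le n\sqrt\mu\,\big(\Phi(\kappa)+\kappa\alpha+\e+o(1)\big).$$
Since $\kappa$ and $\e$ were arbitrary, the theorem follows.
\end{proof}

\subsection{Sublinear diameter}
The lower bound below is a version of the path method of \cite{Mohar,DiS}, with the ends of the paths estimated separately.

\begin{theorem}\label{thm:small}
Under the assumptions of Theorem~\ref{thm:main}, if $D=o(n)$, then $\mu(n,D)=(4+o(1))/(nD^*)$.
\end{theorem}
\begin{proof}
Let $k=1$ for $\D_d$ and $k=\lfloor\log_{d-1}n\rfloor$ for $\R_d$. Let $f=f^+-f^-$ be a unit eigenvector for $\mu$, written in terms of its positive and negative parts. Put $s=\sum f^+_u=\sum f^-_v\le\sqrt n/2$. For each ordered pair $u,v$, give a shortest $u$--$v$ path the weight $w_{uv}=f^+_uf^-_v/s$. Let $Z_e$ be the total weight of the paths through the edge $e$. Then
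$$1=\sum_{u,v}w_{uv}(f_u-f_v)\le\|Z\|\sqrt\mu.$$

Omit the first $k$ and last $k$ edges of every path. What remains of $Z$ has entries at most $s$ and sum at most $s(D-2k)$, so its norm is at most $s\sqrt{D-2k}$. For $i\le k$, the $i$th edges of the paths contribute $Nf^+$, where $N$ is a nonnegative matrix with column sums at most $1$. Each row of $N$ has at most $2(d-1)^{i-1}$ nonzero entries; for $i=1$ this needs no regularity. By Cauchy--Schwarz, $\|Nf^+\|^2\le2(d-1)^{i-1}$. The same holds at the other end of the paths. Therefore
$$\mu^{-1/2}\le\tfrac12\sqrt{n(D-2k)}+O\big((d-1)^{k/2}\big)=(\tfrac12+o(1))\sqrt{nD^*}.$$

For the construction in $\D_d$, take a path of length $D-2$ and extend each of its vertices to its own copy of $K_{d+1}$. Divide the remaining vertices into two nearly equal cliques, and join one completely to each end of the path. The diameter is $D$. The vector that runs linearly from $-1$ to $1$ on the path and has zero difference on all other edges gives $\mu\le(4+o(1))/(n(D-2))$.

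For $\R_d$, start from $K_{1,d}$ and repeatedly give $d-1$ children to a leaf of least depth. With $i$ inner vertices, this tree has $2+i(d-2)$ leaves. They carry a $(d-1)$-regular graph, and adding it gives a $d$-regular graph of order $2+i(d-1)$. If this order is at most $n$, all vertices are within $\log_{d-1}n+O(1)$ of the root.

Take $H,u,v$ from Lemma~\ref{lem:handle}. Form a chain whose first and last members are such graphs of order $n/2-o(n)$, marked at their roots. Between them place $j=\lfloor(D^*-C')/(\ds(u,v)+10)\rfloor$ copies of $H$ and a graph of bounded order that makes the total order $n$. For a large constant $C'$, depending on $H$, the diameter is at most $D$. Use unit potentials on the copies of $H$ and constants elsewhere. This gives $\mu\le(4+o(1))/(njR(u,v))$, where $jR(u,v)\ge(1-\e-o(1))D^*$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
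Theorems~\ref{thm:upper} and \ref{thm:lower} give $n^2\mu(n,\alpha n)\to\Lambda(\alpha)$ for fixed $\alpha>0$. Given $\alpha_j\to0$, choose $n_j$ so large that $n_j^2\mu(n_j,\alpha_jn_j)\sim\Lambda(\alpha_j)$ and $\alpha_jn_j/\log n_j\to\infty$. Theorem~\ref{thm:small} then shows that $\alpha_j\Lambda(\alpha_j)\to4$. Thus $\Lambda(\alpha)\sim4/\alpha$ as $\alpha\to0$.

It suffices to prove the theorem along subsequences on which $D/n$ converges. A positive limit is covered by the first sentence and the continuity of $\Lambda$. The limit zero is covered by Theorem~\ref{thm:small}.
\end{proof}

\section{Graphs with maximum resistance}\label{sec:links}
In this section $\C$ is one of the classes in Theorem~\ref{thm:Phi}, and $F$ is the function claimed there to equal $\Phi$. Both vanish for $t\ge1$, so we work on $[0,1]$.

\subsection{Links}
A {\em link} is a graph $B$ with terminals $u,v$, possibly equal, satisfying two conditions. No single edge separates $u$ from $v$. After one pendant edge is added at $u$ and one at $v$, every vertex of $B$ has degree at least $d$. The link is {\em regular} if all these degrees equal $d$. We write
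$$m=|B|,\quad e=m-d-1,\quad h=\ds(u,v),\quad R=R(u,v),\quad\varphi_B(t)=\frac{R+1-t(h+1)}m.$$
We shall show that $\varphi_B\le F$ for all links if $\C=\D_d$, and for all regular links if $\C=\R_d$.

A set of $i\le d$ vertices of degree at least $d$ is left by at least $i(d+1-i)\ge3$ edges, so $e\ge0$. For a regular link of odd degree, $e$ is even. Also
\begin{equation}\label{eq:hm}
(h+1)(d+1)\le3m.
\end{equation}
This is clear for $h=0$. Otherwise, the closed neighborhoods of the vertices of a shortest $u$--$v$ path have total size at least $(h+1)(d+1)-2$. Each vertex lies in at most three of them, and each terminal in at most two.

Let $m_0=d+1$ for $\D_d$ and $m_0=d+3$ for $\R_d$. The first and last nonzero terms of $F$ are
$$\varphi_0(t)=\frac{1-t}{m_0},\qquad\varphi_2(t)=\frac1{d-1}-\frac{3t}{d+1}.$$
These lines meet at the point
\begin{equation}\label{eq:meet}
(b,a)=\begin{cases}\big(\frac1{d-1},\frac{d-2}{d^2-1}\big)&\text{for }\D_d,\\[3pt]\big(\frac{2(d+1)}{(d-1)(d+4)},\frac{d-2}{(d-1)(d+4)}\big)&\text{for }\R_d.\end{cases}
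\end{equation}

Call $(b,a)$ and $(b',a')$ {\em test points} if $0<b\le b'<1$, $a\le\varphi_2(b)$, $a'\le\varphi_0(b')$, and the points either coincide or both lie on or below one of the lines defining $F$. To prove $\varphi_B\le F$ it is enough to check
\begin{equation}\label{eq:test}
R\le am+b(h+1)-1,
\end{equation}
that is, $\varphi_B(b)\le a$, at both test points. Indeed, \eqref{eq:hm} then gives $\varphi_B\le\varphi_2$ on $[0,b]$. Since $\varphi_B(1)\le0$, we get $\varphi_B\le\varphi_0$ on $[b',1]$. The interval $[b,b']$ follows by linearity.

\begin{lemma}\label{lem:exact}
Let $B$ be a link with $h\ge1$.
\begin{itemize}
\item[\rm(i)] If $e=0$, then $B$ is $K_{d+1}$ or $K_{d+1}-uv$, and $R$ is $\frac2{d+1}$ or $\frac2{d-1}$, respectively.
\item[\rm(ii)] If $e=1$ and $h=1$, the maximum of $R$ is $\sigma_d$. If $e=1$ and $h\ge2$, then $h=2$ and $R\le\frac{2(d+1)}{d^2-2}$.
\item[\rm(iii)] For regular links with $d$ odd, $e=2$ and $h=1$, the maximum of $R$ is $\omega_d$.
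\end{itemize}
\end{lemma}
\begin{proof}
Let $\overline B$ be the complement of $B$, and let ${\bf z}={\bf e}_u-{\bf e}_v$. Then $R={\bf z}^\top(mI-L(\overline B))^{-1}{\bf z}$. For fixed $m$, this expression depends only on the components of $\overline B$ containing the terminals, and it does not decrease when edges are added. In (i), the only possible edge of $\overline B$ is $uv$.

(ii) In $\overline B$ the terminals have degree at most $2$ and the other vertices have degree at most $1$. If $h=1$, each terminal is the center of its own star with $j\le2$ edges. Such a star contributes $\frac1{(j+1)m}+\frac j{(j+1)(m-j-1)}$. Both stars can have two edges unless $d=3$, when the best choice is two edges and one edge. This gives $\sigma_d$. If $h\ge3$, the closed neighborhoods of the terminals are disjoint, so $m\ge2d>d+2$. If $h=2$, the relevant component is contained in a path $u'uvv'$, for which $R=2/(d-1-\frac1{d+1})$.

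(iii) Now $u,v$ are nonadjacent vertices of degree $3$ in $\overline B$, and all other degrees are $2$. So they lie in one component, and the other components are cycles. Their component consists of three $u$--$v$ paths, or of one such path and a cycle through each terminal. The matrix $mI-L(\overline B)$ has diagonal entries $d$ at the terminals and $d+1$ elsewhere, and entry $1$ at each edge.

In the first case the solution is antisymmetric. If the paths have $i,j,k$ inner vertices, eliminating these gives
$$R=\frac2{d-\gamma_i-\gamma_j-\gamma_k},\qquad\gamma_1=0,\quad\gamma_2=\frac1d,\quad\gamma_{k+2}=\frac1{d+1-\gamma_k}.$$
Here $\gamma_k\le\gamma_4<\gamma_2$ for $k\ne2$. In the second case, eliminating a cycle with $k\ge2$ inner vertices lowers the diagonal entry of its terminal by $2\gamma'_k$. The numbers $\gamma'_k$ obey the same recurrence, with $\gamma'_1=\frac2{d+1}$ and $\gamma'_2=\frac1{d+2}$. For $k\ge2$ we have $\gamma'_k\le\gamma'_3<\frac1d$, so $R\le2/(d-\gamma_2-2\gamma'_3)$.

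The best component is therefore $(i,j,k)=(2,2,2)$, with $R=2d/(d^2-3)$. It leaves $d-5$ vertices for the cycles, so it is available when $d=5$ or $d\ge9$. For $d=7$ the best available component is $(2,2,4)$, because $2\gamma_2+\gamma_4=\frac{159}{385}>\frac{87}{217}=\gamma_2+2\gamma'_3$. For $d=3$ the only one is $(1,1,2)$. These give $\omega_7$ and $\omega_3$.
\end{proof}

\subsection{The resistance of a link}
The next estimate treats a shortest path and the rest of the link as two parallel resistors. Order the vertices by the unit potential $f$, with $u=1$ and $v=m$. Note that $c_k\ge2$ for $1\le k<m$.

\begin{lemma}\label{lem:par}
Let $h\ge1$, $e\ge1$ and $0<\nu\le1$. Then $1/R\ge\nu/h+1/U$, where
$$U=\begin{cases}3/(d-2)&e\le d-2,\\7/(2d-4)&e=d-1,\\4/(d-2)+\sum_{k=d+1}^{m-d-1}1/(c_k-\nu)&e\ge d.\end{cases}$$
Equivalently, $R\le\theta^2h/\nu+(1-\theta)^2U$ for every real $\theta$.
\end{lemma}
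\begin{proof}
Let $P$ be a shortest $u$--$v$ path. Assign each gap to one edge of $P$ that crosses it. The squared difference along an edge of $P$ is at least
$$\nu\Big(\sum_{\rm assigned}\xi_k\Big)^2+(1-\nu)\sum_{\rm assigned}\xi_k^2+\sum_{\text{crossed, not assigned}}\xi_k^2.$$
By Cauchy--Schwarz, the first terms add up to at least $\nu R^2/h$.

Let $1\le q\le d$, $k=d+1-q$ and $\Delta=\xi_1+\cdots+\xi_k$. At least $d-2$ neighbors $w$ of $u$ lie outside $P$, and they have degree at least $d$. Either $w>k$, or $w$ has at least $q$ neighbors greater than $k$. Count only the first $k$ gaps. In the first case $uw$ has energy $\Delta^2$. In the second, $uw$ and these $q$ edges have energy $f_w^2+q(\Delta-f_w)^2\ge\frac q{q+1}\Delta^2$. The edges used for different $w$ are distinct and lie outside $P$. The same argument applies at $v$ to the last $d+1-q'$ gaps, with sum $\Delta'$.

Take $(q,q')=(2,d-e)$ if $e\le d-1$, and $(q,q')=(1,1)$ otherwise. The two end groups of gaps are disjoint. The gaps between them, if any, are those with $d+1\le k\le m-d-1$. Splitting the energy gives
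$$R=\E(f)\ge\frac{\nu R^2}h+(d-2)\Big(\frac{q\Delta^2}{q+1}+\frac{q'\Delta'^2}{q'+1}\Big)+\sum_{k=d+1}^{m-d-1}(c_k-\nu)\xi_k^2.$$
By Cauchy--Schwarz, the terms after the first add up to at least $R^2/U$.
\end{proof}

\begin{lemma}\label{lem:U}
Let $m=2d+2+j$ with $j\ge0$, and let $\nu=\min\{1,\frac8{d+1}\}$. Then $U\le U_0+jU_1$, where $(U_0,U_1)$ is $(5,1)$, $(\frac{10}3,\frac23)$, $(\frac{73}{30},\frac9{20})$ for $d=3,4,5$, respectively, and
$$U_0=\frac4{d-2}+\frac1{2-\nu},\qquad U_1=\frac1{d-3}\qquad\text{for }d\ge6.$$
\end{lemma}
\begin{proof}
Put $w(c)=1/(c-\nu)$ and $N_i=i(d+1-i)$. The sum in $U$ has $j+1$ terms, each at most $1$, which settles $d=3$. Counting the edges that leave $\{k+1,\ldots,k+i\}$ gives
$$c_k+c_{k+i}\ge N_i\qquad(1\le i\le d),$$
as in \cite[Lemma~2.1]{Zhu} and \cite[Lemma~3.1]{AG1}. For $d=4$ this yields $w(c_k)+w(c_{k+2})\le\frac43$. Thus one, two, three and four consecutive terms have sums at most $1,2,\frac73,\frac83$, and the bound follows.

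Let $d\ge5$. Consider a run of at most $d+1$ consecutive cuts, and let $c$ be the least size among them. The positions of the others, relative to this cut, form a set $J\subseteq\{1,\ldots,d\}$ of distinct residues modulo $d+1$. Since $N_i=N_{d+1-i}$, the cut with residue $i$ has size at least $c'=\max\{c,N_i-c\}$. We claim that the sum over the run is at most
\begin{equation}\label{eq:run}
w(2)+\sum_{i\in J}w(N_i-2).
\end{equation}
The excess and the saving relative to \eqref{eq:run} satisfy
$$w(c')-w(N_i-2)\le(c-2)w(c)w(N_i-2),\qquad w(2)-w(c)=(c-2)w(c)w(2).$$
For $d\ge7$ the claim follows from
\begin{equation}\label{eq:T}
\sum_{i=1}^dw(N_i-2)\le\frac2{d-3}+\frac2{2d-5}+\frac{d-4}{3d-9}\le\frac{d+5}{3(d-3)}\le\frac{d+1}{2(d-3)}=w(2).
\end{equation}
For $d=5$ the numbers $w(N_i-2)$ are $\frac12,\frac15,\frac16,\frac15,\frac12$, and for $d=6$ they are $\frac13,\frac17,\frac19,\frac19,\frac17,\frac13$. The case $c=2$ is immediate. If $c\ge d-2$, there is no excess at $i=1,d$, and the other numbers have sum less than $1=w(2)$. In the remaining case $d=6$, $c=3$, the total excess is at most $2(\frac16+\frac1{42}+\frac1{72})<\frac12=w(2)-w(3)$. This proves \eqref{eq:run}.

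By \eqref{eq:T} and the listed values, a full run has sum at most $(d+1)U_1$. A run of $i+1$ terms has sum at most $w(2)+i/(d-3)$, and for $d=5$ at most $\frac{11}{10}+\frac{9i}{20}$. Divide the $j+1$ terms into full runs and one last nonempty run.
\end{proof}

\begin{lemma}\label{lem:large}
For either class, every link with $h\ge2$ and $m\ge2d+2$, regular or not, satisfies $\varphi_B\le F$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:par} and \ref{lem:U}, inequality \eqref{eq:test} holds if some $\theta$ satisfies
\begin{equation}\label{eq:three}
\frac{\theta^2}\nu\le b,\qquad(1-\theta)^2U_1\le a,\qquad\frac{2\theta^2}\nu+(1-\theta)^2U_0\le(2d+2)a+3b-1.
\end{equation}
For $d\ge10$ use the single test point $b=\frac2{d+1}$, $a=\varphi_2(b)$. It lies to the right of \eqref{eq:meet}, so $a\le\varphi_0(b)$. Take $\theta=\frac4{d+1}$. The first condition is an equality, and the second reads $\frac{d+3}{(d+1)^2}\le\frac1{d-1}$. The third reads
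$$\frac8{d+1}+\frac{4(d-3)^2}{(d-2)(d+1)^2}-\frac4{d-1}\le\frac12.$$
Using the second condition and $\frac{4(d-3)^2}{d-2}\le4d-\frac{31}2$, this follows from $(d-4)(d-10)\ge0$.

For $d\le9$, Table~\ref{tab} gives test points and values of $\theta$. Where a class has two test points, both lie on or below the line involving $\sigma_d$ or $\omega_d$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|ccc|cccc|}\hline
Class&$b$&$a$&$\theta$&$\theta^2/\nu$&$(1-\theta)^2U_1$&Left&Right\\\hline
$\D_3$&10/21&1/7&2/3&4/9&1/9&13/9&11/7\\
$\D_3$&5/9&1/9&2/3&4/9&1/9&13/9&14/9\\
$\R_3$&1/2&1/8&2/3&4/9&1/9&13/9&3/2\\
$\R_3$&3/4&1/24&4/5&16/25&1/25&37/25&19/12\\
$\D_4$&1/3&2/15&4/7&16/49&6/49&62/49&4/3\\
$\D_5,\R_5$&3/11&5/44&1/2&1/4&9/80&133/120&13/11\\
$\R_5$&5/11&3/44&2/3&4/9&1/20&313/270&13/11\\
$\D_6$&1/5&4/35&3/7&9/49&16/147&50/49&6/5\\
$\D_7,\R_7$&2/9&1/12&4/9&16/81&25/324&77/81&1\\
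$\R_7$&3/10&7/100&1/2&1/4&1/16&19/20&51/50\\
$\D_8$&1/7&2/21&1/3&1/8&4/45&511/540&8/7\\
$\D_9,\R_9$&5/26&7/104&3/8&45/256&25/384&605/672&12/13\\\hline
\end{tabular}
\caption{Verification of \eqref{eq:three} for $d\le9$. The last two columns are the two sides of its third inequality.}\label{tab}
\end{table}

\begin{lemma}\label{lem:all}
We have $\varphi_B\le F$ for every link if $\C=\D_d$, and for every regular link if $\C=\R_d$.
\end{lemma}
\begin{proof}
The only regular link with $e=0$ is $K_{d+1}-uv$. Hence $h=0$ implies $m\ge m_0$ and $\varphi_B\le\varphi_0$. Lemma~\ref{lem:exact} covers the other links with $e=0$. It also covers $h=1$ with $e=1$ in $\D_d$, and $h=1$ with $e=2$ in $\R_d$. Two cases remain after Lemma~\ref{lem:large}. In both we use Lemma~\ref{lem:par} with $\nu=1$.

\medskip\noindent{\em Case 1: $h=1$.} If $m\ge2m_0$, then $R\le1$ gives $\varphi_B\le\varphi_0$. The inequality $R+1-2t\le mF(t)$ is linear in $(m,R)$ and holds at $(2m_0,1)$. So for $m<2m_0$ it suffices to place $(m,R)$ on or below a segment joining $(2m_0,1)$ to a point where the inequality is known. We have $R\le U/(1+U)$, which gives
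$$R\le\frac7{2d+3},\quad\frac4{d+2},\quad1-\frac{d-2}{2d},\quad1-\frac{d-2}{4d-4}$$
for $e\le d-1$, $e=d$, $e=d+1$ and $e=d+3$, respectively.

For $\D_d$ with $d\ge4$, start the segment at $(d+1,\frac2{d+1})$. The conditions for $2\le e\le d-1$ and for $e=d$ follow from
$$\frac7{2d+3}\le\frac{4d}{(d+1)^2},\qquad\frac4{d+2}\le1-\frac{d-1}{(d+1)^2}.$$
For $\R_d$ with $d\ge5$, start at $(d+3,\frac2d)$, as we may since $\omega_d\ge\frac2d$. The slope is $s=\frac{d-2}{d(d+3)}$. The conditions for $4\le e\le d-1$, $e=d+1$ and $e=d+3$ follow from
$$\frac7{2d+3}\le\frac2d+2s,\qquad\frac{d-2}{2d}\ge4s,\qquad\frac{d-2}{4d-4}\ge2s.$$
For $\D_3$, start at $(5,\frac23)$. The bounds $\frac79,\frac45$ at $m=6,7$ suffice. For $\R_3$, start at $(6,\frac34)$. The bounds $\frac56,\frac78$ at $m=8,10$ suffice.

\medskip\noindent{\em Case 2: $h\ge2$ and $1\le e\le d$.} Use the single test point \eqref{eq:meet} if $d\ge4$, and the points of Table~\ref{tab} if $d=3$. We have $R\le hU/(h+U)$ with $U\le4/(d-2)$. For $h\ge2$ this bound has derivative in $h$ at most $4/d^2\le b$. Once it implies \eqref{eq:test} for one $h$, it does so for all larger $h$. At $h=2$ it equals
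$$\frac6{2d-1},\quad\frac{14}{4d-1},\quad\frac4d$$
for $e\le d-2$, $e=d-1$ and $e=d$, respectively.

For $d\ge4$, the right side of \eqref{eq:test} at $h=2$ is $\frac2{d-1}+ae$. In $\D_d$ we use Lemma~\ref{lem:exact}(ii) when $e=1$. The conditions for $e=1$, $2\le e\le d-1$ and $e=d$ follow from
$$\frac{2(d+1)}{d^2-2}\le\frac{3d}{d^2-1},\qquad\frac{14}{4d-1}\le\frac{4d-2}{d^2-1},\qquad\frac4d\le\frac{d^2+2}{d^2-1}.$$
In $\R_d$ with $d\ge5$, the conditions for $e=2$ and $4\le e\le d-1$ follow from
$$\frac6{2d-1}\le\frac{4d+4}{(d-1)(d+4)},\qquad\frac{14}{4d-1}\le\frac{6d}{(d-1)(d+4)}.$$
In $\D_3$, the stronger of the two conditions at $h=2$ is $R\le(m+3)/7$. Our bounds for $m=5,6,7$ are $\frac87,\frac{14}{11},\frac43$, which suffice. In $\R_3$ we have $m=6$, and the stronger condition is $R\le\frac14+\frac h2$. At $h=3$ our bound is $\frac{21}{13}<\frac74$. If $h=2$, then $B+uv$ is a cubic graph of order six with $uv$ in a triangle. It is therefore the prism, and $R=\frac87<\frac54$.
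\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
Each nonzero term of $F$ equals $\varphi_B$ for some link $B$, which is regular in part (ii). For $\varphi_0$ take $u=v$ in $K_{d+1}$ in part (i). In part (ii) take the complement of two cycles that share only the vertex $u=v$ and have $d+3$ vertices in total. The other links come from Lemma~\ref{lem:exact}. Join many copies of $B$ in series by bridges. Close both ends with $K_{d+1}$ in (i), and with the end graph of Lemma~\ref{lem:slice} in (ii). This shows that $(\frac{h+1}m,\frac{R+1}m)\in\K$, so $\Phi\ge F$.

Conversely, let $u,v$ be vertices of $G\in\C$. Deleting the bridges that separate $u$ from $v$ leaves links $B_0,\ldots,B_k$ in series, and
$$R(u,v)+1-t(\ds(u,v)+1)=\sum_i|B_i|\varphi_{B_i}(t).$$
Lemma~\ref{lem:all} applies to all of them, except possibly $B_0$ and $B_k$, which need not be regular. Each of these two either satisfies the hypotheses of Lemma~\ref{lem:large} or has resistance at most $2d$. So the sum is at most $|G|F(t)+O(1)$, and $\Phi\le F$.
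\end{proof}

\section{Diameter versus relaxation time}\label{sec:last}
Both corollaries use the following observation.

\begin{lemma}\label{lem:line}
Let $\rho,\alpha>0$, and suppose that $\Phi(t)\ge\rho-\alpha t$ for all $t\ge0$. Then $\Lambda(\alpha)\le\pi^2/\rho$, and every term of \eqref{eq:Lambda} with $\kappa>0$ is strictly less than $\pi^2/\rho$.
\end{lemma}
\begin{proof}
Put $Q=\Phi(\kappa)+\kappa\alpha\ge\rho$. We have $\Psi(z)\ge\rho z^2-\kappa\alpha$, strictly near $z=0$ if $\kappa>0$. Hence $I(\kappa)\le\int_0^1\sqrt{Q-\rho z^2}\,dz\le\pi Q/(4\sqrt\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Put $\rho=\frac1{d-1}$ and $\alpha_0=\frac3{d+1}$. At $t=0$ the last term in Theorem~\ref{thm:Phi} is strictly the largest. So
$$\Phi(t)=\rho-\alpha_0t+\sum_is_i(t-t_i)_+,\qquad s_i,t_i>0.$$
By Lemma~\ref{lem:line}, for $\alpha\ge\alpha_0$ the maximum in \eqref{eq:Lambda} is $\pi^2/\rho$, attained only at $\kappa=0$. By compactness, the maximizing $\kappa$ for $\alpha=\alpha_0-\e$ tends to $0$ with $\e$. For small $\kappa$,
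$$\Psi(1)-\Psi(z)=\rho(1-z^2)-\sum_is_i(\kappa-t_iz^2)_+.$$
The last sum is $O(\kappa)$, is supported on $z=O(\sqrt\kappa)$, and has integral $\frac23S\kappa^{3/2}$. Therefore
$$\frac{4I(\kappa)}{\Phi(\kappa)+\kappa\alpha}=\frac\pi{\sqrt\rho}\cdot\frac{1-(1+o(1))\,4S\kappa^{3/2}/(3\pi\rho)}{1-\kappa\e/\rho}.$$
The maximum occurs at $\sqrt\kappa\sim\pi\e/(2S)$ and equals $\frac\pi{\sqrt\rho}\big(1+(1+o(1))\frac{\pi^2\e^3}{12\rho S^2}\big)$. Squaring gives the expansion.

As $\Lambda$ is nonincreasing, it follows that $\Lambda(\alpha)>\pi^2/\rho$ for all $\alpha<\alpha_0$. The maximum is then attained at some $\kappa>0$, and decreasing $\alpha$ strictly increases that term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tau}]
A $d$-regular graph has diameter at most $3n/(d+1)$. Passing to a subsequence, we may assume that $d$ is constant, and then $d\le3/\alpha-1$. For odd $d$, Theorem~\ref{thm:main} gives $\limsup\tau/n^2\le d/\Lambda_d(\alpha)$. The graphs attaining $\mu(n,\alpha n)$ give equality. Their diameter is $(\alpha+o(1))n$, because $\Lambda_d$ is strictly decreasing on $(0,\alpha]$.

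For even $d\ge4$, Theorem~\ref{thm:known} gives $\limsup\tau/n^2\le1/\pi^2$, and cycles satisfy this bound too. Now let $d$ be the largest odd integer with $\alpha\le\frac3{d+1}$, so that $\alpha>\frac3{d+3}$. Some convex combination of $\varphi_0$ and $\varphi_2$ has slope $-\alpha$, and it passes through the point \eqref{eq:meet}. Lemma~\ref{lem:line} therefore applies with
$$\rho=a+b\alpha>a+\frac{3b}{d+3}=\frac{d(d+7)}{(d-1)(d+3)(d+4)}>\frac1d.$$
Thus $d/\Lambda_d(\alpha)>1/\pi^2$, and even degrees never attain the maximum.
\end{proof}

Finally, we turn to the function $\Phi$ for even regular degree.

\begin{theorem}\label{thm:even}
Let $\C=\R_d$ with $d$ even. Then $\Phi(t)=M(m,t)/m+O(m^{-1/2})$, uniformly for $0\le t\le1$. Moreover $0<\Phi(t)\le(1-\sqrt t)^2$ for $0\le t<1$, so $\Phi$ is not the maximum of finitely many linear functions.
\end{theorem}
\begin{proof}
Chains of copies of a graph attaining $M(m,t)$ give $\Phi(t)\ge(M(m,t)-10)/(m+d+1)$. For the reverse bound, apply Lemma~\ref{lem:slice} to a unit potential and a shortest path. Use intervals of length $m'=m-O(\sqrt m)$, where $m'+C\sqrt{m'}\le m$, and possibly one shorter interval. For a unit potential, $\E(\tilde f)\le\tilde f^\top L(G)f=f_q-f_p$. Summing over the intervals gives
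$$R(u,v)-t\,\ds(u,v)\le(n/m'+1)\big(M(m,t)+2\sqrt m\big),$$
which proves the first assertion.

A regular graph of even degree has no bridge, so it is a link for any choice of terminals. Lemma~\ref{lem:par} with $\nu=1$, $\theta=\sqrt t$ and $U\le n$ gives $\Phi(t)\le(1-\sqrt t)^2$. Positivity is Lemma~\ref{lem:handle}. A maximum of finitely many linear functions that is positive on $[0,1)$ and zero at $1$ cannot vanish to second order there.
\end{proof}

\begin{problem}\rm
Find an explicit description of $\Phi$ for regular graphs of even degree.
\end{problem}

\end{document}
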